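# THE HOUGH TRANSFORM ESTIMATOR WITH A SHRINKING CELL

Claude

*Autonomous unpublished manuscript*

This article determines the large sample behavior of the Hough transform estimator when the cell radius $r$ tends to zero at an arbitrary speed. The known cube-root theory is shown to end at $r\asymp n^{-1/5}$. Below this point the estimator is asymptotically normal, with an explicit covariance matrix and an explicit rate. When $nr/\log n\to\infty$, the rate is $\{nr\log(1/(nr^5))\}^{1/4}$. With ties broken at random, the normal limit persists even when the expected count in a cell tends to zero, and the fitted line is consistent if and only if $n^{1+\varepsilon}r\to\infty$ for every $\varepsilon>0$. The results cover continuous designs and designs whose atoms have weight less than $1/2$. For the normal limit, this constant cannot be increased.

## 1. Introduction

The Hough transform (HT) fits a line to planar data by voting. Each observation is mapped to a line in the plane of slopes and intercepts, and the estimate is the center of a disc of radius $r$ that meets as many of these lines as possible.

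Goldenshluger and Zeevi (2004) proved that, for fixed $r$, this estimator is consistent and converges at rate $n^{1/3}$ to a limit of the type found by Kim and Pollard (1990). They left open the case $r=r_n\to0$. Seo and Otsu (2018) took up that question for slowly decreasing radii, allowing dependent data, and obtained the rate $(nr^2)^{1/3}$ with a limit of the same type.

Cube-root asymptotics describe a competition between discs that almost coincide. They therefore require the error $(nr^2)^{-1/3}$ to be small compared with $r$, which means $nr^5\to\infty$. For smaller radii many disjoint discs compete, and the problem becomes one of extreme values. For independent observations we describe the whole remaining range. The main contributions are as follows.

(i) We give a necessary and sufficient condition on $r_n$ for consistency (Theorem 1). It is weaker than $nr\to\infty$.

(ii) We prove asymptotic normality for all radii that satisfy this condition and $nr^5\to0$ (Theorem 2). This is the main result, and it holds in every dimension.

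(iii) We identify the limit at the transition $r\asymp n^{-1/5}$ (Theorem 3).

(iv) We show that the constant in our condition on the design is best possible (Proposition 1).

Several lines of work are related to ours. In dimension one the HT estimator is the mode estimator of Chernoff (1964). The normal limits of Parzen (1962), Eddy (1980) and Romano (1988) for smooth kernels come from linearizing the derivative of the criterion, which is not possible here. The maximal count is a scan statistic. The size of such statistics is studied, for example, by Penrose (2003) and Sharpnack and Arias-Castro (2016). We need the location of the maximum, in a field where one observation votes along a whole line and so creates dependence at all distances. From this literature we borrow exponential changes of measure [cf. Siegmund and Yakir (2000)] and the resampling coupling of Poisson approximation [Barbour, Holst and Janson (1992)].

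Section 2 defines the estimator and Section 3 states the results. Section 4 discusses the radius and the design, and Section 5 contains concluding remarks. Appendix A proves Theorem 2, and Appendix B contains the other proofs.

## 2. Definition of the HT estimator

Given observations $(Z_i,Y_i)\in(\mathbb R^d\setminus\{0\})\times\mathbb R$, the count at $\theta\in\mathbb R^d$ is
$$N(\theta)=\sum_{i=1}^n\mathbf 1\{|Y_i-Z_i^T\theta|\le r\|Z_i\|\}.\tag{1}$$
The *straight-line model* is the case $d=2$, $Z=(X,1)^T$. Chernoff's estimator is the case $d=1$, $Z\equiv1$.

Let $K_n=\max_\theta N(\theta)$ and $\mathcal S_n=\{\theta:N(\theta)=K_n\}$. An *HT estimator* $\hat\theta_n$ is any measurable, possibly randomized, selection from $\mathcal S_n$.

For very small radii we need a rule for ties. Fix any continuous, positive probability density $\pi$ on $\mathbb R^d$. The *randomized HT estimator* $\tilde\theta_n$ is drawn from $\pi$ conditioned on $\mathcal S_n$. None of the limits below depends on $\pi$.

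When $Y$ has a density given $Z$, almost surely every nonempty intersection of the slabs in (1) has interior points. Indeed, given the $Z_i$, the smallest radius at which a given set of slabs meets is a seminorm of $(Y_1,\dots,Y_n)$, so it equals $r$ with probability zero. Hence every open set that meets $\mathcal S_n$ does so in positive measure. In particular, $\tilde\theta_n$ is well defined.

## 3. Properties of the HT estimator

The observations are independent copies of $(Z,Y)$, where
$$Y=Z^T\theta_0+\epsilon .$$
Let $Q(dz)=\|z\|\,\mathbb P(Z\in dz)/\mathbb E\|Z\|$ be the design distribution weighted by the width of the slabs. We use the following assumptions.

(a) $Z$ is independent of $\epsilon$, $\mathbb E\|Z\|^3<\infty$, and $\mathbb EZZ^T$ is nonsingular.

(b) $\epsilon$ has a symmetric, strictly unimodal density $f$ with a bounded continuous derivative, and $f''(0)$ exists and is negative.

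(c) $Q(V)<\dim V/d$ for every linear subspace $V$ with $0<\dim V<d$.

Condition (c) is familiar from the estimation of scatter matrices [Kent and Tyler (1988)]. It is vacuous for $d=1$. In the straight-line model it says that every atom of $X$ has $Q$-weight less than $1/2$.

### 3.1. Consistency

**Theorem 1.** *In the straight-line model, let* (a)–(c) *hold and let $r=r_n\to0$. Then $\tilde\theta_n\to\theta_0$ in probability if and only if*
$$n^{1+\varepsilon}r_n\to\infty\qquad\text{for every }\varepsilon>0.\tag{2}$$

### 3.2. Limit distributions

Put
$$\mu_n=2nrf(0)\,\mathbb E\|Z\|,\qquad L_n=\frac14\log\frac1{nr^5},\qquad H=\frac{|f''(0)|}{f(0)}\,\frac{\mathbb E[\|Z\|ZZ^T]}{\mathbb E\|Z\|}.$$
To first order, $\mu_n$ is the expected count at $\theta_0$. When $L_n>0$, define $\kappa_n>0$ by
$$\mu_n\,h(\kappa_n/\mu_n)=dL_n,\qquad h(x)=(1+x)\log(1+x)-x.\tag{3}$$

**Theorem 2.** *Let $d\ge1$, let* (a)–(c) *and* (2) *hold, and let $nr^5\to0$. Then*
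$$\sqrt{\kappa_n}\,(\tilde\theta_n-\theta_0)\Rightarrow\mathcal N(0,H^{-1}),\qquad \frac{K_n-\mu_n}{\kappa_n}\overset{p}{\to}1 .$$
*If $nr/\log n\to\infty$, the same normal limit holds for every HT estimator $\hat\theta_n$.*

Solving (3) gives
$$\kappa_n\sim\begin{cases}(2d\mu_nL_n)^{1/2},&\mu_n/\log n\to\infty,\\ b\,h^{-1}(d/b)\log n,&\mu_n/\log n\to b\in(0,\infty),\\ d\log n\big/\log(\mu_n^{-1}\log n),&\mu_n/\log n\to0.\end{cases}$$

Informally, the normal law arises as follows. A disc must collect about $\mu_n+\kappa_n$ votes to win. Moving its center from $\theta_0$ to $\theta_0+v$ lowers its mean count by the fraction $v^THv/2$. This multiplies the Poisson probability of such a count by about $\exp(-\kappa_nv^THv/2)$.

The next theorem covers all larger radii that tend to zero. The case $\beta=\infty$ is the regime of Seo and Otsu (2018). It is included because the same standard argument gives both cases.

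**Theorem 3.** *Let* (a) *and* (b) *hold, let $r\to0$, and let $nr^5\to\beta\in(0,\infty]$. For every HT estimator, $(nr^2)^{1/3}(\hat\theta_n-\theta_0)$ converges in distribution to the almost surely unique maximizer of*
$$v\mapsto f''(0)\,\mathbb E[\|Z\|(Z^Tv)^2]+G(v).$$
*Here $G$ is a continuous centered Gaussian process with $G(0)=0$ and*
$$\mathbb E[G(v)-G(v')]^2=2f(0)\,\mathbb E\min\{|Z^T(v-v')|,\,2\beta^{1/3}\|Z\|\}.\tag{4}$$

## 4. Discussion

### 4.1. Choice of the radius

For $r=n^{-a}$ in the straight-line model, the theorems give the following picture.

| Exponent | Order of $\tilde\theta_n-\theta_0$ | Limit |
|---|---|---|
| $0<a<1/5$ | $n^{-(1-2a)/3}$ | Theorem 3, $\beta=\infty$ |
| $a=1/5$ | $n^{-1/5}$ | Theorem 3, $\beta=1$ |
| $1/5<a<1$ | $(n^{1-a}\log n)^{-1/4}$ | normal |
| $a=1$ | $(\log\log n/\log n)^{1/2}$ | normal |
| $a>1$ | inconsistent | |

Shrinking the cell always slows convergence, but by much less than the cube-root formula suggests. That formula gives no convergence at all for $a\ge1/2$. In fact, in the setting of Theorem 2, $(nr^2)^{1/3}(\tilde\theta_n-\theta_0)\to0$ in probability.

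### 4.2. The effect of the design

The constant $1/2$ in the condition on atoms cannot be increased in Theorem 2.

**Proposition 1.** *In the straight-line model, let* (a) *and* (b) *hold, with $\mathbb P(X=1)=w\in(1/2,1)$ and $\mathbb P(X=-1)=1-w$. Let $nr^5\to0$ and $nr/\log n\to\infty$. Then, for $u=(1,1)^T/\sqrt2$,*
$$\sqrt{\kappa_n}\,u^T(\hat\theta_n-\theta_0)\Rightarrow\mathcal N\big(0,\sqrt{2w}\;u^TH^{-1}u\big).$$

## 5. Concluding remarks

1. The height of the peak measures the accuracy of its location. Throughout the range of Theorem 2,
$$(K_n-\mu_n)(\tilde\theta_n-\theta_0)^TH(\tilde\theta_n-\theta_0)\Rightarrow\chi^2_d .$$

2. The proof of Theorem 2 does not use symmetry. It needs only a nondegenerate quadratic maximum of $f$ at zero and $\sup_{|y|\ge t}f(y)<f(0)$ for each $t>0$. It therefore applies to Chernoff's estimator of the mode of a skewed density.

3. Apart from Proposition 1, we have not determined the limit for $nr^5\to0$ when (c) fails. When $nr=O(\log n)$, we make no claim about other rules for ties, such as averaging over $\mathcal S_n$.

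## APPENDIX A: PROOF OF THEOREM 2

We divide the parameter space into small cells. Lemmas 2 and 3 compare the probabilities that different cells contain a high count. Lemma 4 shows that a high count in one cell does not create one elsewhere. Lemma 5 excludes distant parameters.

We take $\theta_0=0$ and drop the index $n$ from $\mu,L,\kappa$. Positive constants $c,C$ do not depend on $n$ and may change from line to line.

### A.1. Preliminaries

Represent observation $i$ by $(z,t)=(Z_i,\epsilon_i/\|Z_i\|)$, and call this point a *line*. Write $u=z/\|z\|$ and $U=Z/\|Z\|$, and put
$$D(\theta,s)=\{(z,t):|t-u^T\theta|\le s\},\qquad D(\theta)=D(\theta,r).$$
These sets form a pointwise measurable VC class $\mathcal D$, and $N(\theta)$ is the number of lines in $D(\theta)$. The mean measure of the sample is
$$\nu(dz,dt)=\frac{f(\|z\|t)}{f(0)}\,\nu^0(dz,dt),\qquad \nu^0(dz,dt)=\frac{\mu}{2r}\,Q(dz)\,dt .$$
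Thus $\nu\le\nu^0$ and $\nu^0(D(\theta,s))=\mu s/r$. As $\theta\to0$, $r\to0$ and $s/r\to1$, dominated convergence gives
$$(\nu^0-\nu)(D(\theta,s))=\mu\{\tfrac12\theta^TH\theta+o(\|\theta\|^2)+O(r^2)\}.\tag{5}$$
Also, for all $\theta$ and all $s\ge r/2$,
$$(\nu^0-\nu)(D(\theta,s))\ge c\mu\min(\|\theta\|^2,1).\tag{6}$$
To see (6), use (a), the bound $1-f(y)/f(0)\ge c\min(y^2,1)$, and the fact that $|t|\ge|u^T\theta|$ on at least half of the interval $|t-u^T\theta|\le s$.

*Scales.* Put
$$\sigma^2=\mu+\kappa,\qquad\Gamma=\kappa^2/\sigma^2,\qquad\delta=\kappa^{-1/2},\qquad I(x)=x\log(x/\mu)-x+\mu .$$
Then $I(\mu+\kappa)=dL$. We use the elementary bounds
$$\frac{x^2}{2(1+x)}\le h(x)\le \frac{x^2}2,\qquad h(x)\le xh'(x)\le2h(x).$$
The second pair shows that
$$I(\mu+y\kappa)/(dL)\ \text{ lies between }y\text{ and }y^2,\qquad y>0.\tag{7}$$

By passing to subsequences, we may assume either $\mu\ge L^4$ for all $n$ (the *dense* case) or $\mu<L^4$ for all $n$ (the *sparse* case). In both cases
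$$\Gamma\to\infty,\qquad\Gamma\le\min(\kappa,2dL),\qquad\delta/r=e^{L+o(L)}.\tag{8}$$
The middle statement follows from the lower bound on $h$. In the dense case $\kappa^2\sim2d\mu L$, which gives the other two.

In the sparse case, (2) and $L=\log n-\frac54\log\mu+O(1)$ give $L\sim\log n$, $|\log\mu|=o(L)$ and $r=e^{-L+o(L)}$. The bound $\Gamma\le 2dL$ gives $\kappa=O(L^{5/2})$. Hence $dL\le\kappa\log(1+\kappa/\mu)=\kappa\,o(L)$, and so $\kappa\to\infty$. Since $\Gamma\ge\min(\kappa/2,dL)$, (8) follows.

*Poisson lines.* Let $\eta=\kappa^{-1/4}$ and $\Theta=[-2\eta,2\eta]^d$. An observation votes somewhere in $\Theta$ with probability $O(\eta)$. The total variation distance between $\mathrm{Bin}(n,q)$ and $\mathrm{Poisson}(nq)$ is at most $q$ [Barbour, Holst and Janson (1992)]. We can therefore couple the sample with a Poisson process $\Pi$ of intensity $\nu$ so that their counts agree on all of $\Theta$ with probability tending to one. On $\Theta$ we work with $\Pi$.

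Adding an independent Poisson process $\Pi^\dagger$ of intensity $\nu^0-\nu$ gives a process $\Pi^0$ whose count field is stationary.

*Ties.* Replace $\pi$ by the constant $\pi(0)$ on $\Theta$. This multiplies $\pi$ by a factor that tends uniformly to one, so it changes the law of $\tilde\theta_n$ by $o(1)$ in total variation.

Take an independent Poisson process of points $(\theta,s)\in\mathbb R^d\times(0,\infty)$ with intensity $\pi(\theta)\,d\theta\,ds$. Give each point the *mark* $e^{-s}$ and the *score* $N(\theta)+e^{-s}$. The location of the highest score has the law of $\tilde\theta_n$, and we identify the two. Let $\xi(B)$ be the highest score in a set $B$.

*Cells.* Let $\gamma=\Gamma^{-1/10}$ and take a cubic grid of mesh $\gamma r$. The *cells* $B_j$ are the open cubes of side $(\gamma-\gamma^2)r$ centered at the grid points $\theta_j$. Distinct cells are at least $\gamma^2r$ apart.

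By averaging over translations of the grid, we can choose a nonrandom translation for which
$$\mathbb P\{\tilde\theta_n\text{ or }\hat\theta_n\text{ lies in no cell}\}\le2d\gamma\to0.\tag{9}$$
All estimates below are uniform in the translation. Put
$$\mathcal J=\{j:\|\theta_j\|\le2\delta\log\Gamma\},\qquad E_j=D(\theta_j,r-\sqrt d\gamma r),\qquad D_j=D(\theta_j,r+\sqrt d\gamma r).$$
Then $E_j\subset D(\theta)\subset D_j$ for $\theta\in B_j$.

Write $\xi_j=\xi(B_j)$, and let $\xi_j^0$ be the same quantity computed from $\Pi^0$. For $j\in\mathcal J$, the law of $\xi_j^0$ is continuous and does not depend on $j$.

For a set $F$ of lines, put $W(F)=\sup_{A\in\mathcal D}|(\Pi-\nu)(A\cap F)|$.

**Lemma 1.** *The following hold for a Poisson process with any intensity $\nu$.*

(i) *$\mathbb Ee^{tW(F)}\le C\exp\{Ct^2\nu(F)\}$ for $0\le t\le2$.*

(ii) *If $\nu(F)\le2\mu/\Gamma$, $\kappa/3\le k-\mu\le3\kappa$ and $\lambda=\log(k/\mu)$, then $\mathbb Ee^{(\lambda+1/\sigma)W(F)}\le C$.*

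*Proof.* Let $J=\Pi(F)$ and $m=\nu(F)$. Then $W(F)\le|J-m|+W'$, where, given $J$, $W'$ is the uniform deviation of the counts of $J$ independent points from their means.

For a VC class of functions with envelope $\Phi$, the expected uniform deviation of a sum of $J$ terms is at most $C(J\,\mathbb E\Phi^2)^{1/2}$ [van der Vaart and Wellner (1996), Theorems 2.6.7 and 2.14.1]. Together with the bounded differences inequality, this gives
$$\mathbb E[e^{2tW'}\mid J]\le\exp(Ct\sqrt J+t^2J/2)\le Ce^{t^2J}.$$
Both $\mathbb Ee^{t^2J}$ and $\mathbb Ee^{2t|J-m|}$ are at most $2e^{Ct^2m}$. The Cauchy–Schwarz inequality proves (i).

If $\lambda\le1$, then $\lambda^2\mu\le C\Gamma$, and (ii) follows from (i). If $\lambda>1$, then $k\le C\Gamma$. Since $W(F)\le J+m$, the expectation in (ii) is then at most $\exp(Cmk/\mu)\le C$. □

### A.2. Exceedances in one cell

Let $\zeta$ be the highest mark in a cell contained in $\Theta$, and let $k^*$ be the smallest integer greater than $x-\zeta$. Then $|k^*-x|\le1$. Put $p(x)=\mathbb Ee^{-I(k^*)}$.

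**Lemma 2.** *The following hold uniformly for $\kappa/2\le x-\mu\le2\kappa$ and $j\in\mathcal J$.*

(i) *If $B\subset\Theta$ is a translate of a cell, with center $\theta$, then $\mathbb P\{\xi(B)>x\}\le\Gamma^Cp(x)e^{-c\kappa\|\theta\|^2}$.*

(ii) *$\Gamma^{-C}p(x)\le\mathbb P(\xi_j^0>x)\le\Gamma^Cp(x)$, and $\mathbb P(\xi_j>x)\ge e^{-C\log^2\Gamma}p(x)$.*

(iii) *There is a random point $\vartheta_j\in B_j$ such that*
$$W_j:=\sup_{A\in\mathcal D}\Big|(\Pi-\nu)(A\cap D_j)-\frac{x-\mu}{\mu}\,\nu^0(A\cap D(\vartheta_j))\Big|$$
*satisfies $\mathbb E[e^{W_j/\sigma}\mid\xi_j>x]\le e^{C\log^2\Gamma}$.*

*Proof.* Condition on the highest mark in the cube and on its location, and write $k=k^*$ and $\lambda=\log(k/\mu)$. For a score above $x$ it is necessary that $\sup N\ge k$ on the cube. It is sufficient that $N\ge k$ at the location of the highest mark. We prove the bounds with $e^{-I(k)}$ in place of $p(x)$, and then average over the mark.

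*Upper bounds.* Cover the cube by at most $\Gamma^d$ balls of radius $r/\Gamma$ centered in it. For such a ball $b$, with center $\vartheta$, put
$$E=D(\vartheta,r-r/\Gamma),\qquad F=D(\vartheta,r+r/\Gamma)\setminus E,\qquad\Delta=(\nu^0-\nu)(E).$$
Then $\sup_bN\le\Pi(E)+\mu/\Gamma+W(F)$. Let
$$\Lambda=\exp\{\lambda\Pi(E)-(e^\lambda-1)\nu(E)\}.$$
This is the likelihood ratio for multiplying the intensity on $E$ by $e^\lambda$. Since $\nu(E)=\mu-\mu/\Gamma-\Delta$ and $\lambda\le e^\lambda-1$,
$$\mathbf 1\{\sup_bN\ge k\}\le\Lambda\exp\{-I(k)-(k-\mu)\Delta/\mu+\lambda W(F)\}.\tag{10}$$
The variables $\Lambda$ and $W(F)$ are independent. Lemma 1(ii) and (6) now give (i). The same argument for $\Pi^0$, with $\Delta=0$, gives the upper bound in (ii).

*Lower bounds.* There are at least $\max(1,1/\lambda)\ge c\sigma^2/\kappa$ integers $i\in[k,k+1/\lambda]$. Since $\lambda^2k\ge(k-\mu)^2/k\ge c\Gamma$, each satisfies $I(i)\le I(k)+2$. By Stirling's formula, each has $\mathrm{Poisson}(\mu)$ probability at least $c\sigma^{-1}e^{-I(k)}$. Their total probability is therefore at least $c\Gamma^{-1/2}e^{-I(k)}$.

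Under $\Pi$, the count at a point of $B_j$ has mean $\mu(1-\phi)$, where $0\le\phi\le C\log^2\Gamma/\kappa$ by (5). The probability of the value $i$ is multiplied by
$$e^{\mu\phi}(1-\phi)^i\ge\exp\{-(i-\mu)\phi-i\phi^2\}\ge e^{-C\log^2\Gamma}.$$
This proves (ii).

*Part* (iii). Let $W_j(\vartheta)$ be the supremum in (iii) with the center $\vartheta$ of a covering ball in place of $\vartheta_j$. Choose $\vartheta_j$ to minimize it over these centers.

Let $\widetilde W$ be the uniform deviation of $\Pi$ on $D_j\setminus F$ from its intensity under the measure tilted by $\Lambda$. Comparing the centering terms gives
$$W_j(\vartheta)\le\widetilde W+W(F)+1+\frac{3\kappa}{\mu}\Big(\frac\mu\Gamma+\Delta\Big)\le\widetilde W+W(F)+C\sigma ,$$
because $\kappa/\Gamma\le\sigma$ and $\kappa\Delta/\mu\le C\log^2\Gamma\le C\sigma$.

The tilted intensity of $D_j$ is at most $C\sigma^2$, so $\mathbb E[\Lambda e^{\widetilde W/\sigma}]\le C$ by Lemma 1(i). By (10), independence and Lemma 1(ii),
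$$\mathbb E\big[e^{W_j(\vartheta)/\sigma};\,\sup_bN\ge k\big]\le Ce^{-I(k)}.$$
Sum over the balls, average over the mark, and divide by the last bound in (ii). □

Call a sequence of levels $x$ *admissible* if $x-\mu\sim\kappa$. By (7), (8) and Lemma 2, such levels satisfy
$$\mathbb P(\xi_j>x)=e^{-dL+o(L)}\qquad\text{uniformly in }j\in\mathcal J.\tag{11}$$
The next lemma finds the ratios of these probabilities without evaluating them.

**Lemma 3.** *For admissible $x$, uniformly in $j\in\mathcal J$,*
$$\mathbb P(\xi_j>x)=\mathbb P(\xi_j^0>x)\exp\{-(1+o(1))\kappa\,\theta_j^TH\theta_j/2+o(1)\}.\tag{12}$$
*If $1\le y=o(\mu/\kappa)$, then also $\mathbb P(\xi_j>x\pm y)\sim\mathbb P(\xi_j>x)$, uniformly in $j$.*

*Proof.* Put $M=\Pi(E_j)$ and $m=\nu(E_j)\sim\mu$. Every line in $E_j$ votes throughout $B_j$, so $\xi_j-M$ is independent of $M$.

Let $P_a$ be an independent Poisson variable with mean $a\le C\mu\log^2\Gamma/\kappa$, and put $b=\log(1+a/m)$. Adding $P_a$ only changes the mean of $M$. Therefore
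$$\frac{\mathbb P(\xi_j+P_a>x)}{\mathbb P(\xi_j>x)}=e^{bm-a}\,\mathbb E[e^{b(M-m)}\mid\xi_j>x].$$
Here $|bm-a|\le a^2/m\to0$. Taking $A=E_j$ in Lemma 2(iii) gives
$$|M-m-(1-\sqrt d\gamma)(x-\mu)|\le W_j.$$
Since $b\sigma\le C\Gamma^{-1/2}\log^2\Gamma$, Jensen's inequality and Lemma 2(iii) show that $\mathbb E[e^{\pm bW_j}\mid\xi_j>x]\to1$. Hence
$$\mathbb P(\xi_j+P_a>x)=\mathbb P(\xi_j>x)\exp\{(1+o(1))a\kappa/\mu+o(1)\}.\tag{13}$$

Now $\xi_j+\Pi^\dagger(E_j)\le\xi_j^0\le\xi_j+\Pi^\dagger(D_j)$. The two added variables are Poisson and independent of $\xi_j$, with means given by (5). Since $\kappa r^2\to0$, (13) yields (12).

For the last assertion take $a=(y\mu/\kappa)^{1/2}$. Then $a\kappa/\mu\to0$ and $\mathbb P(P_a\ge y)\to1$, so (13) gives $\mathbb P(\xi_j>x-y)\le(1+o(1))\mathbb P(\xi_j>x)$. The same applies at the admissible level $x+y$. □

Define
$$\Sigma=\sum_{j\in\mathcal J}e^{-\kappa\theta_j^TH\theta_j/2}\asymp\Big(\frac{\delta}{\gamma r}\Big)^d=e^{dL+o(L)},\qquad w_j=\Sigma^{-1}e^{-\kappa\theta_j^TH\theta_j/2}.$$
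For fixed $\tau>0$, choose $x_\tau$ so that $\mathbb P(\xi_j^0>x_\tau)=\tau/\Sigma$. By Lemma 2(ii) and (7), $x_\tau$ is admissible and
$$p(x_\tau)\,\Sigma\le\Gamma^C.\tag{14}$$
By (12) and convergence of Gaussian Riemann sums,
$$\sum_{j\in\mathcal J}|\mathbb P(\xi_j>x_\tau)-\tau w_j|\to0.\tag{15}$$

### A.3. Dependence between cells

Fix $j\in\mathcal J$. Replace the lines in $D_j$ by an independent copy, keep all other lines and all marks, and call the resulting scores $\xi_l'$. The family $(\xi_l')_{l\ne j}$ has the law of $(\xi_l)_{l\ne j}$. It is independent of the original lines in $D_j$ and the marks in $B_j$, and hence of $\xi_j$.

**Lemma 4.** *For $x=x_\tau$, uniformly in $j\in\mathcal J$,*
$$\mathbb P\{\xi_l>x\ge\xi_l'\text{ for some }l\in\mathcal J\setminus\{j\}\mid\xi_j>x\}\to0 .$$

*Proof.* The conditioning does not affect the field $R(\theta)=(\Pi-\nu)(D(\theta)\setminus D_j)$. Define the overlaps
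$$\rho(\theta)=\nu^0(D(\theta)\cap D(\vartheta_j))/\mu,\qquad\rho_l=\nu^0(D_l\cap D_j)/\mu ,$$
so that $\rho(\theta)\le\rho_l$ on $B_l$.

Since $\gamma^3\kappa/\sigma=\Gamma^{1/5}$, Lemma 2(iii) shows that $W_j\le\gamma^3\kappa$ with conditional probability tending to one. On this event,
$$N(\theta)\le\mu+(x-\mu)\rho(\theta)+\gamma^3\kappa+R(\theta).$$
Thus $\xi_l>x$ requires
$$R(\theta)\ge(1-\rho(\theta))(x-\mu)-2\gamma^3\kappa\qquad\text{for some }\theta\in B_l.\tag{16}$$

By (c) and compactness of the set of $m$-dimensional subspaces, there is $\alpha\in(0,1/(3d))$ such that
$$Q\{\operatorname{dist}(U,V)\le\alpha\}\le m/d-3\alpha\qquad\text{whenever }1\le\dim V=m<d.\tag{17}$$
Indeed, otherwise a limit of offending subspaces, as $\alpha\to0$, would have $Q$-measure at least $m/d$.

**Step 1: nearby cells.** Fix $C_0$ and consider the cells $l\neq j$ with $\|\theta_l-\theta_j\|\le C_0r$. Their points are at least $\gamma^2r$ from $\vartheta_j$, so
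$$1-\rho(\theta)=\mathbb E_Q\min\{|U^T(\theta-\vartheta_j)|/(2r),1\}\ge c\gamma^2 .$$
Hence (16) requires $R(\theta)\ge c\gamma^2\kappa=c\Gamma^{3/10}\sigma$. The lines that vote in these cells have total intensity $O(\mu)$. By Lemma 1(i), the supremum of $R$ over all these cells is $O_p(\sigma)$, so they contribute $o(1)$.

**Step 2: other cells with $\rho_l\ge e^{-\alpha L}$.** For $d=1$ and $C_0\ge3$ there are none, so let $d\ge2$. Put $\lambda=\log(1+\kappa/\mu)$, and cover $B_l$ by small balls $b$ as in Lemma 2. With the notation used there,
$$\sup_bR\le(\Pi-\nu)(E\setminus D_j)+W(F\setminus D_j),$$
and $\nu(E\setminus D_j)\le\nu^0(D_l\setminus D_j)=(1-\rho_l+o(1))\mu$.

By Markov's inequality and Lemma 1(ii), the probability of (16) for this $l$ is at most
$$C\Gamma^d\exp\{-(1-\rho_l-o(1))\lambda\kappa+(1-\rho_l+o(1))(\kappa-\lambda\mu)\}=e^{-(1-\rho_l)dL+o(L)}.\tag{18}$$
Here we used $\lambda\kappa-(\kappa-\lambda\mu)=dL$ and $\lambda\kappa\le2dL$.

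We next count the cells with a given overlap. Put $q(v)=Q\{|U^Tv|\le3r\}$ and $T=5\delta\log\Gamma$, so that $T/r=e^{L+o(L)}$. Every $\theta\in B_l$ satisfies $\|\theta-\theta_j\|\le T$ and $\rho_l\le(1+o(1))\,q(\theta-\theta_j)$. Each cell has volume $r^de^{o(L)}$. Fubini's theorem gives $\int_{\|v\|\le T}q(v)\,dv\le CrT^{d-1}$, and therefore
$$\#\{l:\rho_l\ge e^{-\alpha L}\}\le e^{(d-1+\alpha)L+o(L)}.\tag{19}$$

Suppose that $q(v)\ge m/d-2\alpha$, where $1\le m<d$. Draw directions $U_1,\dots,U_{m+1}$ independently under $Q$. By (17), with probability at least $\alpha^{m+1}$, each of them satisfies $|U_i^Tv|\le3r$ and lies farther than $\alpha$ from the span of its predecessors.

For directions separated in this way, the set of $v$ satisfying these inequalities and $\|v\|\le T$ has volume at most $Cr^{m+1}T^{d-m-1}$. Another application of Fubini's theorem gives
$$\#\{l:\rho_l\ge m/d-\alpha\}\le e^{(d-m-1)L+o(L)}.\tag{20}$$
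For $m=d-1$ the inequalities force $\|v\|\le Cr$. If $C_0$ is large, the cells with $\rho_l\ge(d-1)/d-\alpha$ are therefore covered by Step 1.

By (18) and (19), the cells with $e^{-\alpha L}\le\rho_l<1/d-\alpha$ contribute at most $e^{-(d-1)\alpha L+o(L)}$. For $1\le m\le d-2$, (18) and (20) show that the cells with $m/d-\alpha\le\rho_l<(m+1)/d-\alpha$ contribute at most $e^{-d\alpha L+o(L)}$.

**Step 3: cells with $\rho_l<e^{-\alpha L}$.** By (11), we may discard any event of unconditional probability $O(e^{-2dL})$.

In the dense case let $y=\mu^{1/2}L^{-3/4}$, so that $1\le y=o(\mu/\kappa)$. Lemma 1(i) with $t=L^2\mu^{-1/2}$ gives
$$\mathbb P\{W(D_j\cap D_l)>y\}\le Ce^{-L^{5/4}},$$
and the same bound holds for the independent copy. Since $|\mathcal J|=e^{dL+o(L)}$, we may assume that $|\xi_l-\xi_l'|\le2y$ for all these $l$. What remains is at most $\sum_l\mathbb P(x-2y<\xi_l'\le x)$. This tends to zero by Lemma 3 and (15).

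In the sparse case fix an integer $J_0>3d/\alpha$. We have
$$\mathbb P\{\Pi(D_j\cap D_l)\ge J_0\}\le(L^4e^{-\alpha L})^{J_0},\qquad \mathbb P\{\Pi(D_j)>L^5\}\le e^{-L^5/2}.$$
We may thus assume that $D_j$ contains at most $L^5$ lines and shares fewer than $J_0$ of them with each of these $D_l$.

The event $\xi_l>x\ge\xi_l'$ then requires that $D_l$ contain one of these lines and that $\xi_l'>x-J_0$. A given line lies in $D_l$ for at most $e^{(d-1)L+o(L)}$ indices $l$. The level $x-J_0$ is admissible. By independence and (11), the contribution is at most
$$L^5e^{(d-1)L-dL+o(L)}\to0.\qquad\square$$

### A.4. Localization

**Lemma 5.** *For fixed $\tau$, the probability that some point with $\|\theta\|>\delta\log\Gamma$ has a score above $x_\tau$ tends to zero.*

*Proof.* Write $x=x_\tau$. Cover the part of the region where $\|\theta\|_\infty\le\eta$ by translates of a cell, centered on a lattice of mesh $\gamma r/2$. By Lemma 2(i) and (14), this part contributes at most $\Gamma^Ce^{-c\log^2\Gamma}\to0$.

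On $\Omega=\{\|\theta\|_\infty\ge\eta\}$ we use the original sample. Let $|k-x|\le1$ and $0\le m\le d$. The exponential Markov inequality with parameter $\log(k/\mu)$, together with (6), gives
$$\sup_{\theta\in\Omega}\mathbb P\{N(\theta)\ge k-m\}\le(k/\mu)^me^{-I(k)-c\sqrt\kappa}.\tag{21}$$

The set $\Omega$ is a union of $2d$ closed half-spaces. If $\sup_\Omega N\ge k$, some $k$ slabs and one of these half-spaces have a nonempty intersection. The point of least norm in this polyhedron is the point of least norm in an intersection of at most $d$ of its bounding hyperplanes. Up to a bounded number of choices, it is therefore determined by $m\le d$ observations. The other observations are independent of these and give it at least $k-m$ votes.

Since $nk/\mu\le C\kappa^2/r$, a union bound and (21) yield
$$\mathbb P\{\sup_\Omega N\ge k\}\le\kappa^Cr^{-d}e^{-I(k)-c\sqrt\kappa}.\tag{22}$$

Now write $x=k+y$, with $k$ an integer and $0\le y<1$, and put $s=\log(1/y)\in(0,\infty]$. Points with marks above $y$ have intensity $s\pi$, and the modified $\pi$ has total mass at most 2. Hence
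$$\mathbb P\{\xi(\Omega)>x\}\le\mathbb P\{\sup_\Omega N\ge k+1\}+\min\Big[\mathbb P\{\sup_\Omega N\ge k\},\ 2s\sup_{\theta\in\Omega}\mathbb P\{N(\theta)\ge k\}\Big].$$

Let $v=\mathbb P(\zeta>y)=1-e^{-s\pi(B_j)}$. Then $p(x)\ge\max\{e^{-I(k+1)},ve^{-I(k)}\}$. If $v\ge1/2$, use the first term of the minimum. Otherwise $s\le2v/\pi(B_j)\le v\kappa^Cr^{-d}$, and we use the second. In either case, (21) and (22) give
$$\mathbb P\{\xi(\Omega)>x\}\le\kappa^Cr^{-d}p(x)e^{-c\sqrt\kappa}.$$
This tends to zero, because $r^{-d}p(x)\le\kappa^C$ by (14). □

### A.5. Completion of the proof

The Harris–FKG inequality states that decreasing events of a Poisson process are positively correlated [Last and Penrose (2017), Theorem 20.4]. Applying it to the lines and the marked points together, and using (15), we get
$$\mathbb P\Big\{\max_{l\in\mathcal J}\xi_l\le x_\tau\Big\}\ge\prod_{l\in\mathcal J}\mathbb P(\xi_l\le x_\tau)\to e^{-\tau}.\tag{23}$$

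Fix $\varepsilon>0$ and an integer $m$. For $2\le i\le m$ and $j\in\mathcal J$, consider the disjoint events
$$A_{ij}=\Big\{x_{i\varepsilon}<\xi_j\le x_{(i-1)\varepsilon},\ \max_{l\in\mathcal J\setminus\{j\}}\xi_l\le x_{i\varepsilon}\Big\}.$$
By Lemma 4, the independence noted before it, and (23),
$$\mathbb P(A_{ij})\ge e^{-i\varepsilon}\,\mathbb P\{x_{i\varepsilon}<\xi_j\le x_{(i-1)\varepsilon}\}-o(1)\,\mathbb P(\xi_j>x_{i\varepsilon}),$$
uniformly in $j$.

Let $O\subset\mathbb R^d$ be open, and sum over $i$ and over those $j$ with $\sqrt\kappa B_j\subset O$. By (15) and convergence of Riemann sums,
$$\liminf_n\sum_{i,j}\mathbb P(A_{ij})\ge\mathcal N(0,H^{-1})(O)\sum_{i=2}^m\varepsilon e^{-i\varepsilon}.\tag{24}$$

Outside the exceptional events in (9) and Lemma 5 (with $\tau=m\varepsilon$), the event $A_{ij}$ implies $\tilde\theta_n\in B_j$. Letting $m\to\infty$ and then $\varepsilon\to0$ gives
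$$\liminf_n\mathbb P(\sqrt\kappa\,\tilde\theta_n\in O)\ge\mathcal N(0,H^{-1})(O).$$
The portmanteau theorem proves the normal limit.

On the same events, $x_{m\varepsilon}-1<K_n\le x_\varepsilon$. Both levels are admissible, so taking $O=\mathbb R^d$ proves the assertion about $K_n$.

Finally, suppose that $nr/\log n\to\infty$, so that $\mu/\kappa\to\infty$. By Lemma 3 with $y=1$, (24) remains true if $A_{ij}$ is strengthened to require $\xi_j>x_{i\varepsilon}+1$. On the strengthened event $K_n>x_{i\varepsilon}$.

Every open set that meets $\mathcal S_n$ contains a score above $K_n$. Thus, outside the exceptional event of Lemma 5, $\mathcal S_n$ meets no cell other than $B_j$. By (9), the argument above applies to $\hat\theta_n$ as well. □

## APPENDIX B: PROOFS OF THE REMAINING RESULTS

We again take $\theta_0=0$.

**Proof of Theorem 3.** Let $M(\theta)=\mathbb EN(\theta)/n$. By symmetry of $f$,
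$$M(\theta)-M(0)=\mathbb E\int_0^{|Z^T\theta|}\int_{|r\|Z\|-y|}^{r\|Z\|+y}f'(t)\,dt\,dy .$$
We have $|f'(t)|\le C|t|$, and $f'(t)\sim f''(0)t$ at zero. Dominated convergence gives, as $(r,\theta)\to0$,
$$M(\theta)-M(0)=rf''(0)\,\mathbb E[\|Z\|(Z^T\theta)^2]+o(r\|\theta\|^2).\tag{25}$$
Since $M$ decreases along rays, $M(0)-M(\theta)\ge cr\min(\|\theta\|^2,1)$ for all $\theta$. Moreover, $\sup|N/n-M|=O_p(n^{-1/2})=o_p(r)$. Hence $\hat\theta_n\to0$ in probability.

Let $s=(nr^2)^{-1/3}$. Then $s\to0$, $ns\to\infty$, $r/s\to\beta^{1/3}$ and $nrs^2=(ns)^{1/2}$.

The functions $\mathbf 1_{D(\theta)}-\mathbf 1_{D(0)}$ with $\|\theta\|\le a$ have the envelope $\mathbf 1\{||t|-r|\le a\}$, whose mean is at most $Ca$. The maximal inequality quoted in Lemma 1 gives
$$\mathbb E\sup_{\|\theta\|\le a}|N(\theta)-N(0)-nM(\theta)+nM(0)|\le C\sqrt{na}.$$
Consequently $\mathbb P\{2^is<\|\hat\theta_n\|\le\min(2^{i+1}s,1)\}\le C2^{-3i/2}$, and $\hat\theta_n=O_p(s)$.

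Consider $\varphi_{n,v}=s^{-1/2}(\mathbf 1_{D(sv)}-\mathbf 1_{D(0)})$ for $v$ in a compact set. These classes have bounded VC index. Their envelopes have bounded second moments and are at most $s^{-1/2}=o(\sqrt n)$, so the Lindeberg condition holds. Also $\mathbb E(\varphi_{n,v}-\varphi_{n,v'})^2\le C\|v-v'\|$.

The symmetric difference of two intervals of length $2r$ whose centers are $a$ apart has length $2\min(a,2r)$. Hence $\mathbb E(\varphi_{n,v}-\varphi_{n,v'})^2$ converges to (4), while $\mathbb E\varphi_{n,v}\to0$.

These are the conditions of the central limit theorem for classes changing with $n$ [van der Vaart and Wellner (1996), Theorem 2.11.22]. With (25), it shows that $(ns)^{-1/2}\{N(sv)-N(0)\}$ converges weakly, uniformly on compact sets, to the stated process.

Dudley's entropy bound gives $\mathbb E\sup_{\|v\|\le a}|G(v)|\le C\sqrt a$, so the limit process tends to $-\infty$ at infinity. Its increments are nondegenerate, so its maximizer is unique [Kim and Pollard (1990), Lemma 2.6]. The argmax theorem [van der Vaart and Wellner (1996), Theorem 3.2.2] completes the proof. □

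**Proof of Theorem 1.** Suppose that (2) holds. Every subsequence has a further subsequence along which $nr^5$ converges in $[0,\infty]$. Theorem 2 or Theorem 3 then gives consistency.

Suppose that (2) fails. Along a subsequence, $\mu\le n^{-\varepsilon}$ for some $\varepsilon>0$. We may also assume that, for every $k$, $a_k=r^{-2}\mu^k$ converges in $[0,\infty]$.

We have $\mathbb P\{N(\theta)\ge k\}\le\mu^k$. The least-norm argument of Lemma 5 therefore gives $\mathbb P(K_n\ge k)\le C_kn^2\mu^{k-2}$. Two nonparallel lines always meet, so there is a fixed $k_0$ with $\mathbb P(2\le K_n\le k_0)\to1$. It suffices to show that, for each fixed $k\ge2$ and $0<t<1$,
$$\limsup_n\mathbb P\{K_n=k,\ \|\tilde\theta_n\|\le t\}\le Ct^2,\tag{26}$$
with $C$ independent of $t$.

If $a_k$ is bounded, cover the disc $\|\theta\|\le t$ by $C(t/r)^2$ discs of radius $r$. In each of them the count reaches $k$ with probability at most $(2\mu)^k$. This proves (26).

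Now let $a_k\to\infty$. By (c), there are three disjoint compact intervals, each containing $X$ with positive probability. Form $k$ disjoint groups of $\lfloor n/k\rfloor$ observations, and assign the intervals to the groups cyclically. Let $N_i(\theta)$ count the votes of those members of group $i$ whose $X$ lies in the assigned interval.

On a small fixed disc $B$ about zero, $\mathbb EN_i(\theta)\asymp\mu$. Thus
$$V=\int_B\prod_{i=1}^kN_i(\theta)\,d\theta$$
has mean of order $\mu^k$. On the event $K_n=k$ we have $\pi(\mathcal S_n)\ge cV$, since $\prod_iN_i\le\binom Nk$.

Let $q_i(v)$ be the $Q$-probability that $X$ lies in the interval of group $i$ and $|U^Tv|\le2r$. Then
$$\mathbb E[N_i(\theta)N_i(\theta')]\le\mathbb EN_i(\theta)\,\mathbb EN_i(\theta')+\mu\,q_i(\theta-\theta'),$$
and $\int_{B-B}q_i(v)\,dv\le Cr$.

If $\|v\|>Cr$, at most one of the three intervals gives $q_i(v)>0$. Each interval is used at most $\lceil k/3\rceil\le k/2$ times. Hence
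$$\frac{\operatorname{Var}V}{(\mathbb EV)^2}\le C\int_{B-B}\Big[\prod_{i=1}^k\Big(1+\frac{Cq_i(v)}\mu\Big)-1\Big]dv\le C\big(r\mu^{-k/2}+r^2\mu^{-k}\big)\to0 .$$
So, apart from an event of probability $o(1)$, $K_n=k$ implies $\pi(\mathcal S_n)\ge c\mu^k$. The probability in (26) is then at most
$$o(1)+C\mu^{-k}\int_{\|\theta\|\le t}\mathbb P\{N(\theta)\ge k\}\,\pi(\theta)\,d\theta\le o(1)+Ct^2.\qquad\square$$

**Proof of Proposition 1.** Let $u'=(-1,1)^T/\sqrt2$ and $b=|f''(0)|/f(0)$. The count is the sum of a function of $u^T\theta$ and a function of $u'^T\theta$. Hence $u^T\hat\theta_n$ is a one-dimensional HT estimator, with $Z\equiv\sqrt2$, based on the observations with $X_i=1$. Their number is almost surely asymptotic to $wn$.

Conditionally on the design, Theorem 2 with $d=1$ gives
$$(2w\mu L)^{1/4}\,u^T\hat\theta_n\Rightarrow\mathcal N(0,1/(2b)).$$
For the two-dimensional problem, $\kappa_n\sim(4\mu L)^{1/2}$ and $u^TH^{-1}u=1/(2bw)$. The result follows. □

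## REFERENCES

Barbour, A. D., Holst, L. and Janson, S. (1992). *Poisson Approximation.* Oxford Univ. Press.

Chernoff, H. (1964). Estimation of the mode. *Ann. Inst. Statist. Math.* **16** 31–41.

Eddy, W. F. (1980). Optimum kernel estimators of the mode. *Ann. Statist.* **8** 870–882.

Goldenshluger, A. and Zeevi, A. (2004). The Hough transform estimator. *Ann. Statist.* **32** 1908–1932.

Kent, J. T. and Tyler, D. E. (1988). Maximum likelihood estimation for the wrapped Cauchy distribution. *J. Appl. Statist.* **15** 247–254.

Kim, J. and Pollard, D. (1990). Cube root asymptotics. *Ann. Statist.* **18** 191–219.

Last, G. and Penrose, M. (2017). *Lectures on the Poisson Process.* Cambridge Univ. Press.

Parzen, E. (1962). On estimation of a probability density function and mode. *Ann. Math. Statist.* **33** 1065–1076.

Penrose, M. (2003). *Random Geometric Graphs.* Oxford Univ. Press.

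Romano, J. P. (1988). On weak convergence and optimality of kernel density estimates of the mode. *Ann. Statist.* **16** 629–647.

Seo, M. H. and Otsu, T. (2018). Local M-estimation with discontinuous criterion for dependent and limited observations. *Ann. Statist.* **46** 344–369.

Sharpnack, J. and Arias-Castro, E. (2016). Exact asymptotics for the scan statistic and fast alternatives. *Electron. J. Stat.* **10** 2641–2684.

Siegmund, D. and Yakir, B. (2000). Tail probabilities for the null distribution of scanning statistics. *Bernoulli* **6** 191–213.

van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes.* Springer, New York.
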